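\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=35mm,right=35mm,top=20mm,bottom=20mm,paper=a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}
\newtheorem{Corollary}{Corollary}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}_d}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\title{The Dirichlet spectrum via Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Agin and Weiss proved that the Dirichlet spectrum of $m\times n$ matrices is an interval, for all $(m,n)\neq(1,1)$ and all norms, and that each value is taken on an uncountable dense set. We give a short self-contained proof, which also yields their topological theorem and their results for weights and for general approximating functions. It uses Baire's theorem in place of their inductive construction, and Poincar\'e recurrence in place of equidistribution. No analysis of best approximations is needed.
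\end{abstract}

\section{Introduction}

Let $M_{m,n}$ be the space of real $m\times n$ matrices, put $d=m+n$, and fix norms $\norm{\cdot}_m$ on $\R^m$ and $\norm{\cdot}_n$ on $\R^n$. For $\Theta\in M_{m,n}$ and large $t$, the \textbf{rescaled irrationality measure function} is
$$\chi(\Theta,t):=t^{n/m}\min\big\{\norm{\Theta\vec q-\vec p\,}_m \;\big|\; \vec p\in\Z^m,\ \vec q\in\Z^n,\ 0<\norm{\vec q\,}_n\le t\big\}.$$
By Minkowski's convex body theorem, some constant bounds $\chi(\Theta,t)$ for all $\Theta$ and all large $t$. The infimum of such constants is
$$\Delta:=\limsup_{t\to\infty}\ \sup_{\Theta}\chi(\Theta,t).$$
The \textbf{Dirichlet spectrum} $\mathbb{D}_{m,n}\subset[0,\Delta]$ is the set of values of $\limsup_{t\to\infty}\chi(\Theta,t)$. We call a set \textbf{everywhere uncountable} if it has uncountably many points in each non-empty open set. Our purpose is to give a simple proof of the following result.

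\begin{Theorem}[Agin and Weiss \cite{AW}]\label{main}
Suppose $\max(m,n)>1$. For any two norms and any $c\in[0,\Delta]$, the set
$$\{\Theta\in M_{m,n}\mid\limsup_{t\to\infty}\chi(\Theta,t)=c\}$$
is everywhere uncountable. In particular $\mathbb{D}_{m,n}=[0,\Delta]$.
\end{Theorem}

The equality $\mathbb{D}_{m,n}=[0,\Delta]$ fails when $m=n=1$. In \cite{AS}, Akhunzhanov and Shatskov established it for $(m,n)=(2,1)$ and the Euclidean norm. In \cite{S1,S2}, Schleischitz established it for maximum norms when exactly one of $m,n$ equals $1$. Further partial results are due to Kleinbock and Rao \cite{KR}, Agin \cite{Ag}, and Hussain, Schleischitz and Ward \cite{HSW}. The only earlier proof of the general case that we know is the one in \cite{AW}. Ours is simpler in three ways.

\begin{itemize}
\item In \cite{AW} the matrix is built by an induction on four sequences subject to five conditions. We instead exhibit a space in which a generic point is a solution. The argument applies to $\chi$ itself, although $\chi$ jumps as a function of $t$, so the lemmas on best approximations in \cite[\S6]{AW} are not needed.
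\item The rational lines and affine subspaces used in \cite{AW} are replaced by one family of coordinate grids. Their connectedness is evident, and the only estimate required on them is a single application of Dirichlet's theorem to one real number.
\item To find large values of $\chi$, \cite{AW} quotes an equidistribution theorem of Kleinbock and Weiss \cite{KW}. We need only a density statement, and we prove it from Poincar\'e recurrence.
\end{itemize}

\subsection{Two extensions}

Let $G=SL_d(\R)$, and let $\X=G/SL_d(\Z)$ be the space of unimodular lattices. Put
$$u_\Theta:=\begin{pmatrix}I_m&\Theta\\0&I_n\end{pmatrix},\qquad \Lambda_\Theta:=u_\Theta\Z^d.$$
Given \textbf{weights} $\alpha_i,\beta_j>0$ with $\sum_{i=1}^m\alpha_i=\sum_{j=1}^n\beta_j=1$, put
$$g_t:=\diag(t^{\alpha_1},\dots,t^{\alpha_m},t^{-\beta_1},\dots,t^{-\beta_n}).$$
The same method proves the next two statements, which contain Theorems 2 and 3 of \cite{AW}.

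\begin{Theorem}\label{weights}
Suppose $\max(m,n)>1$. Let $\phi:\X\to[0,\infty]$ be continuous, with $\{\phi\ge\varepsilon\}$ compact for each $\varepsilon>0$. For any weights and any $c\in[0,\sup\phi]$, the set
$$\{\Theta\in M_{m,n}\mid\limsup_{t\to\infty}\phi(g_t\Lambda_\Theta)=c\}$$
is everywhere uncountable.
\end{Theorem}

For a positive continuous function $\psi$ on $(0,\infty)$, let
$$\lambda_{\Theta,\psi}(t):=\min_{(\vec p,\vec q\,)\in\Z^d\setminus\{0\}}\max\big\{\psi(t)^{-1/m}\norm{\Theta\vec q-\vec p\,}_m,\ t^{-1/n}\norm{\vec q\,}_n\big\}.$$

\begin{Theorem}\label{psi}
Suppose $\max(m,n)>1$ and $t\psi(t)\to0$ as $t\to\infty$. If $n=1$, suppose also that $t^m\psi(t)\to\infty$. For any two norms and any $c\in[0,\infty]$, the set
$$\{\Theta\in M_{m,n}\mid\limsup_{t\to\infty}\lambda_{\Theta,\psi}(t)=c\}$$
is everywhere uncountable.
\end{Theorem}

Section \ref{flows} states two density lemmas, whose proofs are left to Section \ref{lemmas}. Section \ref{top} proves a topological theorem and deduces \cite[Theorem 5]{AW} from it. Section \ref{appl} contains the applications. The complete proof of Theorem \ref{main} consists of Theorem \ref{baire} and Sections \ref{grids}, \ref{proofmain} and \ref{hopfsection}.

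The idea of taking an intermediate value on a connected set along which the function decays uniformly is due to Agin and Weiss, who built on an argument of Khintchine \cite{Kh}. Hypothesis (B) below is a variant of the total density of Kleinbock, Moshchevitin, Warren and Weiss \cite{KMWW}. Rational subspaces parallel to the axes have been used before in Khintchine's construction; see \cite{KMW} and \cite[\S1.2]{HKN}. The passage to lattices is Dani's correspondence \cite{Da}. The statements of Lemmas \ref{equal}--\ref{hopf} are known consequences of \cite{KW} and \cite{Mo}. Our proofs of them are topological versions of Hopf's argument \cite{Ho}, of Margulis' thickening \cite{Ma}, and of a factorization used by Kleinbock and Margulis \cite{KM}.

\section{Diagonal flows on $\X$}\label{flows}

We use the following classical facts (see e.g.\ \cite{BM}). The space $\X$ carries a $G$-invariant probability measure, which is positive on non-empty open sets. The lattices with no non-zero point in a given compact subset of $\R^d$ form an open set. For any norm on $\R^d$, the length $\lambda_1(\Lambda)$ of a shortest non-zero vector of $\Lambda$ is a positive continuous function on $\X$, and the sets $\{\lambda_1\ge\varepsilon\}$, $\varepsilon>0$, are compact (Mahler's criterion).

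The flow corresponding to $\chi$ is
$$h_t:=\diag(t^{n/m}I_m,\ t^{-1}I_n),\qquad t>0.$$

\begin{Lemma}\label{equal}
Let $V\subset M_{m,n}$ and $W\subset\X$ be non-empty open sets. There are arbitrarily large $t$ such that $h_t\Lambda_\Theta\in W$ for some $\Theta\in V$.
\end{Lemma}

\begin{Lemma}\label{unequal}
For any weights, Lemma \ref{equal} remains true with $g_t$ in place of $h_t$.
\end{Lemma}

Lemma \ref{unequal} is used only for Theorem \ref{weights}. In \cite{AW} that theorem is phrased for a continuous decreasing exhaustion $(E_\varepsilon)_{0<\varepsilon\le b}$ of $\X$. For such a family, $E_\varepsilon$ is compact and non-empty when $\varepsilon<b$, and the function $\phi(\Lambda):=\inf\{\varepsilon\mid\Lambda\notin E_\varepsilon\}$, with $\inf\varnothing=b$, is continuous. Since $\{\phi>\varepsilon\}\subset E_\varepsilon\subset\{\phi\ge\varepsilon\}$, this function satisfies the hypothesis of Theorem \ref{weights}, its supremum is $b$, and
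$$\limsup_{t\to\infty}\phi(g_t\Lambda)=\inf\{\varepsilon\mid g_t\Lambda\notin E_\varepsilon\text{ for all large }t\}.$$
The right-hand side is the extended Dirichlet constant of \cite{AW}, so their formulation follows from ours.

\section{A topological theorem}\label{top}

We regard $[0,\infty]$ as a compact interval.

\begin{Theorem}\label{baire}
Let $\Xi$ be a locally compact Hausdorff space, let $(X_j)$ be subsets of $\Xi$ with dense union, and let $0<c\le\infty$. Let $f_k:\Xi\to[0,\infty]$ be a sequence of continuous functions, and put $F_l:=\sup_{k\ge l}f_k$. Assume the following.
\begin{enumerate}[(A)]
\item For each $j$ and each compact $K\subset\Xi$, we have $f_k\to0$ uniformly on $X_j\cap K$.
\item If an open set $B$ meets $X_j$, and $D\subset\Xi$ is open and dense, then for some $i$ there is a connected subset of $B\cap X_i$ which meets both $X_j$ and $D$.
\item For each $l$ and each $a\in(0,c)$, the open set $\{F_l>a\}$ is dense.
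\end{enumerate}
Then the set of $x$ such that $\limsup_k f_k(x)=c$, and $f_k(x)<c$ for all large $k$, is everywhere uncountable.
\end{Theorem}

\begin{proof}
The restriction of $F_l$ to each $X_j$ is continuous: by (A), it is the locally uniform limit of $\max(f_l,\dots,f_r)$ as $r\to\infty$.

Let $V$ be a non-empty open set. By (A) we can fix $l_0$ such that
$$A:=\Big\{x\in V\cap\bigcup_jX_j\ \Big|\ F_{l_0}(x)<c\Big\}$$
is non-empty. The space $Z:=\overline A\cap V$ is locally compact and Hausdorff, so Baire's theorem holds in it. Choose $a_l\in(0,c)$ with $a_l\to c$, and for $l>l_0$ consider the open set
$$O_l:=\{x\in\Xi\mid F_l(x)>a_l,\ \text{ and }f_k(x)<c\text{ for }l_0\le k<l\}.$$
Every point of $E:=Z\cap\bigcap_lO_l$ has the two required properties.

We claim that $O_l\cap Z$ is dense in $Z$. Let $B\subset V$ be an open set meeting $Z$. It contains a point $x\in A\cap X_j$ for some $j$. Shrinking $B$ around $x$, we may assume that
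$$f_k<c\ \text{ on }B\ \text{ for }l_0\le k<l,\qquad F_l<c\ \text{ on }B\cap X_j.$$
By (B) and (C), some connected set $C\subset B\cap X_i$ meets both $X_j$ and $\{F_l>a_l\}$. Then $F_l(C)$ is an interval containing a value less than $c$ and a value greater than $a_l$. Hence $a_l<F_l(w)<c$ for some $w\in C$. This point lies in $A\cap O_l\cap B$, which proves the claim.

Finally, $E$ is disjoint from $A$, because $f_k\to0$ on $A$. So for each $x\in E$ the set $Z\setminus\{x\}$ is open and dense in $Z$. These sets, together with the sets $O_l\cap Z$, have empty intersection. By Baire's theorem, $E$ is uncountable.
\end{proof}

\subsection{Relation to the topological theorem of Agin and Weiss}

This subsection is not used later. In \cite[Theorem 5]{AW} one is given a Hausdorff space $\Xi$ and a continuous function $f:\Xi\times(0,\infty)\to[0,\infty]$. It is assumed that $f(\cdot,t)\to0$ uniformly on each $X_j\cap K$ with $K$ compact, and that $\limsup_tf(x,t)\ge b$ for a dense set of $x$. It is also assumed that each point has a basis of relatively compact open neighborhoods $\Omega$ which meet $\bigcup_jX_j$ and satisfy, for the indices $j$ with $\Omega\cap X_j\ne\varnothing$,
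\begin{equation}\label{via}
\text{the connected sets of the form $\Omega\cap X_i$ which meet $X_j$ have dense union in $\Omega$.}
\end{equation}
Put $f_k:=\max_{k\le t\le k+1}f(\cdot,t)$. These functions are continuous, and (A) and (C) hold for $0<c\le b$. For (B), apply \eqref{via} to a neighborhood $\Omega\subset B$ of a point of $B\cap X_j$. Thus the points with $\limsup_tf(x,t)=c$, and $f(x,t)<c$ for all large $t$, form an everywhere uncountable set. This is the conclusion of \cite[Theorem 5]{AW}, with the endpoint $c=b$ added.

\textbf{Remark.} The definition in the arXiv version of \cite{AW} asks for \eqref{via} for \emph{some} $j$, but the proof there applies it to whichever $j$ the induction supplies. We have stated the hypothesis as it is used, because with the weaker reading the conclusion can fail.

To see this, let $\Xi$ be the closed unit ball of $\R^3$, and fix a countable dense set of interior points, called centers. Choose distinct chords $X_1,X_2,\dots$, each through exactly one center, so that the chords through each center have dense union and chords through different centers are disjoint. This can be done one chord at a time, since each step forbids only a null set of directions. Every non-empty convex open $\Omega\subset\Xi$ satisfies \eqref{via} when the center on $X_j$ lies in $\Omega$. Choose $\varepsilon_k\downarrow0$ so that, for $i<j\le k+1$, any point within $\varepsilon_k$ of both $X_i$ and $X_j$ is within $1/k$ of a center common to both. Put
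$$f(x,k):=\min\{1,\ \varepsilon_k^{-1}\dist(x,X_1\cup\dots\cup X_k)\},$$
and interpolate linearly in $t$. Then $f=0$ on $X_j\times[j,\infty)$. If $\limsup_tf(x,t)<1$, then for all large $k$ the point $x$ is within $\varepsilon_k$ of some $X_{i(k)}$ with $i(k)\le k$. These chords share a center, and either $i(k)$ is eventually constant or $x$ is that center. In both cases $x\in\bigcup_jX_j$. So the upper limit is $0$ on $\bigcup_jX_j$ and $1$ on its dense complement.

\section{Applications; proofs of Theorems \ref{main}, \ref{weights} and \ref{psi}}\label{appl}

\subsection{Grids}\label{grids}

For $N\in\mathbb N$, define the \textbf{grid}
$$X_N:=\big\{\Theta\in M_{m,n}\ \big|\ \text{at most one entry of $\Theta$ lies outside }\tfrac1N\Z\big\}.$$

\begin{Corollary}\label{criterion}
Let $b\in[0,\infty]$. Let $f(\Theta,t)\in[0,\infty]$ be defined for $\Theta\in M_{m,n}$ and large $t$, and suppose that $f_k:=\sup_{k\le t\le k+1}f(\cdot,t)$ is continuous for all large $k$. Assume that
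\begin{enumerate}[(i)]
\item $f(\cdot,t)\to0$ uniformly on each $X_N$;
\item for each $a\in(0,b)$ and each non-empty open $V\subset M_{m,n}$, there are arbitrarily large $t$ such that $f(\Theta,t)>a$ for some $\Theta\in V$.
\end{enumerate}
Then $\{\Theta\mid\limsup_tf(\Theta,t)=c\}$ is everywhere uncountable for each $c\in[0,b]$.
\end{Corollary}

\begin{proof}
Every non-empty open set contains a segment of some grid, so (i) settles the case $c=0$. For $c>0$ we apply Theorem \ref{baire}, and only (B) needs checking. We may assume that $B$ is a product of open intervals meeting $X_N$. Choose a rational matrix $\Theta_0\in B\cap D$, and a multiple $N'$ of $N$ such that $N'\Theta_0$ is integral. The set $B\cap X_{N'}$ contains $\Theta_0$ and $B\cap X_N$. It is connected: from any of its points we reach $\Theta_0$ by moving the entries one at a time, starting with the entry outside $\frac1{N'}\Z$ if there is one.
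\end{proof}

The continuity assumption holds whenever $f$ is jointly continuous. To check (i) we use the following.

\begin{Claim}\label{short}
Let $\Theta\in X_N$. If $n\ge2$, then $\Theta(N\vec e_j)\in\Z^m$ for some standard basis vector $\vec e_j$. If $n=1$, then for each $R\ge1$ there are $q\in\Z$ and $\vec p\in\Z^m$ with $1\le q\le NR$ and $\norm{\Theta q-\vec p\,}_\infty\le1/R$.
\end{Claim}

\begin{proof}
Let $\theta$ be an entry such that all the other entries lie in $\frac1N\Z$. If $n\ge2$, take a column other than that of $\theta$. If $n=1$, Dirichlet's theorem gives an integer $1\le k\le R$ with $\dist(kN\theta,\Z)\le1/R$; take $q=kN$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

We apply Corollary \ref{criterion} with $f=\chi$ and $b=\Delta$. The functions $f_k$ are continuous, since $|\chi(\Theta,t)-\chi(\Theta',t)|\le t^{1+n/m}\norm{\Theta-\Theta'}$ for the operator norm.

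(i) We use Claim \ref{short}. If $n\ge2$, then $\chi(\cdot,t)$ vanishes on $X_N$ once $t\ge N\max_j\norm{\vec e_j}_n$. If $n=1$, the choice $R=t/\norm{N\vec e_1}_n$ gives $\chi(\cdot,t)=O(Nt^{1/m-1})$ on $X_N$. This tends to $0$ because $m\ge2$.

(ii) Let $0<a<\Delta$, and let $W\subset\X$ be the open set of lattices with no non-zero point in
$$S:=\{(\vec x,\vec y\,)\mid\norm{\vec x}_m\le a,\ \norm{\vec y\,}_n\le1\}.$$
The points of $h_t\Lambda_\Theta$ are $(t^{n/m}(\Theta\vec q-\vec p\,),\,t^{-1}\vec q\,)$. For $t$ beyond a bound independent of $\Theta$, those with $\vec q=0$ and $\vec p\ne0$ lie outside $S$, and therefore
$$\chi(\Theta,t)>a\iff h_t\Lambda_\Theta\in W.$$
By the definition of $\Delta$, it follows that $W\ne\varnothing$. Now Lemma \ref{equal} gives (ii). \qed

\subsection{Proof of Theorem \ref{weights}}

Take $f(\Theta,t)=\phi(g_t\Lambda_\Theta)$ and $b=\sup\phi$. Condition (ii) is Lemma \ref{unequal} with $W=\{\phi>a\}$.

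For (i), let $\Theta\in X_N$ and use Claim \ref{short}. If $n\ge2$, then $g_t\Lambda_\Theta$ contains $(0,Nt^{-\beta_j}\vec e_j)$ for some $j$. If $n=1$, then $\alpha:=\max_i\alpha_i<1$, and the choice $R=t^{(1+\alpha)/2}$ gives a non-zero vector of $g_t\Lambda_\Theta$ with maximum norm at most $Nt^{(\alpha-1)/2}$. So $\lambda_1(g_t\Lambda_\Theta)\to0$ uniformly on $X_N$. As $\lambda_1$ is bounded away from $0$ on each compact set $\{\phi\ge\varepsilon\}$, (i) follows. \qed

\subsection{Proof of Theorem \ref{psi}}

Take $f(\Theta,t)=\lambda_{\Theta,\psi}(t)$ and $b=\infty$. The functions $\rho(t):=(t\psi(t))^{-1/d}$ and $s(t):=t^{1/n}\rho(t)$ are continuous and tend to infinity, and $\rho(t)h_{s(t)}=\diag(\psi(t)^{-1/m}I_m,\,t^{-1/n}I_n)$. Hence, for the norm $\max\{\norm{\vec x}_m,\norm{\vec y\,}_n\}$,
$$f(\Theta,t)=\rho(t)\,\lambda_1(h_{s(t)}\Lambda_\Theta).$$
So $f$ is continuous. Since $s(t)$ takes every large value and $\rho(t)\to\infty$, condition (ii) follows from Lemma \ref{equal} with $W=\{\lambda_1>\frac12\lambda_1(\Z^d)\}$.

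For (i) we use Claim \ref{short} once more. If $n\ge2$, then $f=O(Nt^{-1/n})$ on $X_N$. If $n=1$, the choice $R=(t\,\psi(t)^{-1/m})^{1/2}$ gives $f=O\big(N(t^m\psi(t))^{-1/(2m)}\big)$ on $X_N$. Both bounds tend to $0$. \qed

\textbf{Remark.} The assumption $\max(m,n)>1$ was used only to check (i). When $m=n=1$, each grid is the whole line, and (i) fails.

\section{The density lemmas}\label{lemmas}

\subsection{Recurrence; proof of Lemma \ref{equal}}\label{hopfsection}

Let $U^+:=\{u_\Theta\mid\Theta\in M_{m,n}\}$, and let $U^-$ be its transpose. These two groups generate $G$. Indeed, they contain the elementary matrices $I+sE_{ij}$ with $i,j$ in different blocks, and the remaining elementary matrices are commutators of these.

\begin{Lemma}\label{hopf}
Let $W,W_1,\dots,W_r\subset\X$ be non-empty open sets. There are arbitrarily large $t$ such that each of the sets $h_tW_i$ meets $W$.
\end{Lemma}

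\begin{proof}
First let $r=1$, which is the only case needed for Theorem \ref{main}. Let $Y:=\bigcup_{t>0}h_tW$. Let $Y_\infty$ and $Y_0$ be the sets of $\Lambda$ for which $h_t\Lambda$ has a limit point in $W$ as $t\to\infty$ and as $t\to0$, respectively. Both are contained in the open set $Y$. By Poincar\'e recurrence, almost every trajectory accumulates at each of its own points in both time directions. So almost every point of $Y$ lies in $Y_\infty\cap Y_0$, and
$$\overline{Y_\infty}=\overline Y=\overline{Y_0}.$$
For $u\in U^-$ we have $h_tuh_t^{-1}\to I$ as $t\to\infty$, so $Y_\infty$ is $U^-$-invariant. In the same way $Y_0$ is $U^+$-invariant. The common closure is therefore $G$-invariant, so it equals $\X$. Thus $Y_\infty$ meets $W_1$, as required.

For general $r$, let $h_t$ act on all factors of $\X^r$, preserving the product measure. The same argument applies to the open sets $W^r$ and $W_1\times\dots\times W_r$ and to the groups $(U^\pm)^r$, which generate $G^r$.
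\end{proof}

\begin{proof}[Proof of Lemma \ref{equal}]
Let $P\subset G$ be the group of matrices whose upper right $m\times n$ block vanishes. Let $P_\delta$ be the set of $z\in P$ such that all entries of $z-I$ are less than $\delta$ in absolute value. Choose $\delta>0$ and a non-empty open $W'$ with $P_\delta^{-1}W'\subset W$. Conjugation by $h_t$ fixes the diagonal blocks of $z$ and multiplies its lower left block by $t^{-d/m}$. So $h_tP_\delta h_t^{-1}\subset P_\delta$ for $t\ge1$, and hence
\begin{equation}\label{thick}
h_tz\Lambda\in W'\ \Longrightarrow\ h_t\Lambda\in W\qquad(t\ge1,\ z\in P_\delta,\ \Lambda\in\X).
\end{equation}
The map $(z,\Theta)\mapsto zu_\Theta$ is a homeomorphism from $P\times M_{m,n}$ onto the open subset of $G$ on which the upper left $m\times m$ block is invertible. Therefore $W_1:=\{z\Lambda_\Theta\mid z\in P_\delta,\ \Theta\in V\}$ is open. By Lemma \ref{hopf}, $h_tW_1$ meets $W'$ for arbitrarily large $t$, and \eqref{thick} finishes the proof.
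\end{proof}

\subsection{Weights; proof of Lemma \ref{unequal}}

We write $g_t=h_sg$ with $s$ fixed. The factor $g$ will bring us into a compact set, and $h_s$ will bring us from there into $W$.

Let $V'$ be an open cube of side at most $1$ whose closure lies in $V$. Choose $\varepsilon\in(0,\frac12)$ with $3^n(2\varepsilon)^m<\vol(V')$, and let $K$ be the compact set $\{\lambda_1\ge\varepsilon\}$ for the maximum norm.

\textbf{Step 1.} \emph{If $g=\diag(\sigma_1,\dots,\sigma_m,\tau_1^{-1},\dots,\tau_n^{-1})\in G$ with all $\sigma_i,\tau_j\ge1$, then $g\Lambda_\Theta\in K$ for some $\Theta\in V'$.}

If $g\Lambda_\Theta\notin K$, there is an integer vector $\vec q\ne0$ with $|q_j|\le\tau_j$ and $\dist((\Theta\vec q\,)_i,\Z)<\varepsilon/\sigma_i$ for all $i,j$. There are at most $3^n\prod\tau_j$ candidates for $\vec q$. For each of them, $\Theta\vec q$ is uniformly distributed modulo $\Z^m$ as $\Theta$ ranges over a unit cube, so it excludes a subset of $V'$ of volume at most $(2\varepsilon)^m/\prod\sigma_i$. Since $\prod\sigma_i=\prod\tau_j$, the total excluded volume is less than $\vol(V')$.

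\textbf{Step 2.} \emph{There is $s\ge1$ such that for each $\Lambda\in K$ we have $h_su_\Phi\Lambda\in W$ for some $\Phi\in M_{m,n}$ with $\norm{\Phi}<1$.}

Take $\delta$ and $W'$ as in \eqref{thick}. The set $Q:=\{zu_\Phi\mid z\in P_\delta,\ \norm{\Phi}<1\}$ is a neighborhood of $I$ in $G$. Choose an open neighborhood $H$ of $I$ with $HH^{-1}\subset Q$, and cover $K$ by sets $H\Lambda_1,\dots,H\Lambda_r$. By Lemma \ref{hopf} there is $s\ge1$ such that every $h_sH\Lambda_i$ meets $W'$. If $\Lambda\in H\Lambda_i$, then $H\Lambda_i\subset Q\Lambda$, so $h_sQ\Lambda$ meets $W'$. Now apply \eqref{thick}.

To conclude, let $t$ be large and put $g:=h_s^{-1}g_t$, so that $\sigma_i=s^{-n/m}t^{\alpha_i}$ and $\tau_j=s^{-1}t^{\beta_j}$. The two steps give $\Theta\in V'$ and $\Phi$ with $\norm{\Phi}<1$ such that
$$W\ni h_su_\Phi\,g\Lambda_\Theta=g_t\Lambda_{\Theta+\Phi'},\qquad\text{where }\Phi'_{ij}=\frac{\Phi_{ij}}{\sigma_i\tau_j}.$$
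As $t\to\infty$ we have $\Phi'\to0$, so $\Theta+\Phi'\in V$ for all large $t$. \qed

\end{document}
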